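\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qu}[thm]{Question}

\newcommand\ab[1]{\lvert#1\rvert}
\newcommand\E{\mathbb{E}}

\title{Ramsey numbers are hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(G)$ is the least $N$ for which $G$ appears monochromatically in every red/blue coloring of the edges of $K_N$. Burr proved in 1984 that the Ramsey number of a pair of graphs is NP-hard to compute exactly, but this leaves open whether $r(G)$ can be efficiently approximated. We show that approximation is hard even when a polynomial error is allowed: for some $c>0$, it is NP-hard to distinguish $n$-vertex graphs with $r(G)=n$ from those with $r(G)>n^{1+c}$.

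For graphs of maximum degree $\Delta$, we determine the best approximation ratio achievable in polynomial time, up to the constant in the exponent. Unless $\mathrm P=\mathrm{NP}$, it is $2^{\Theta(\Delta)}$, which is attained by simply counting the vertices.
\end{abstract}

\section{Introduction}
For a graph $G$, let $r(G)$ denote its Ramsey number, the least $N$ such that $G$ appears monochromatically however the edges of $K_N$ are colored red and blue. Exact values are rarely available, so since the work of Burr and Erd\H os \cite{BE}, a central aim of graph Ramsey theory has been to estimate $r(G)$ in terms of parameters which can be read off from $G$. We study how accurate any such estimate can be. An algorithm \emph{approximates} a function $f$ \emph{within a factor $\alpha$} if its output always lies between $f$ and $\alpha f$.

\begin{qu}\label{qu:main}
How well can $r(G)$ be approximated in polynomial time? In particular, can $\log r(G)$ be approximated within a factor $1+\varepsilon$ for every fixed $\varepsilon>0$?
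\end{qu}

Several well-known theorems give positive results in this direction. If $G$ has $n$ vertices and maximum degree $\Delta$, then $n\le r(G)\le C(\Delta)n$ by a theorem of Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST}. After a long series of improvements, Dragani\'c and Sudakov \cite{DS} recently proved that
\begin{equation}\label{eq:DS}
r(G)\le 2^{16\Delta}n.
\end{equation}
For arbitrary graphs, Conlon, Fox, and Sudakov \cite[Conjecture 2.16]{CFS} conjectured that $\log r(G)=\Theta(d+\log n)$, where $d$ is the degeneracy of $G$. As $d$ is easy to compute, this would approximate $\log r(G)$ within a constant factor. The conjecture holds for bipartite graphs \cite{FS}, and more generally for graphs of bounded chromatic number; see \cite{CL,Lee}.

Much less is known in the negative direction. Burr \cite{Burr} showed that computing the off-diagonal Ramsey number $r(G,H)$ is NP-hard, and Schaefer \cite{Schaefer} showed that the variant with an arbitrary host graph in place of $K_N$ is $\Pi_2^p$-complete; see also \cite{SU}. For pairs, hardness comes from the fact that the Ramsey number of $G$ against a long path reveals $\chi(G)$. For a single connected graph, the corresponding bound is $r(G)>(\chi(G)-1)(n-1)$. This can only account for a logarithmic factor, because $\chi(G)=O(\log r(G))$ for all $G$. We know of no earlier result which rules out even a constant-factor approximation of $r(G)$.

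We answer the second part of Question~\ref{qu:main} in the negative, assuming $\mathrm P\ne\mathrm{NP}$. Logarithms are binary throughout.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that it is NP-hard to distinguish $n$-vertex graphs $G$ with $r(G)=n$ from those with $r(G)>n^{1+c}$. This holds even for graphs of maximum degree at most $\log n$.
\end{thm}

Thus $\log r(G)$ is NP-hard to approximate within a factor $1+c$. On the same class of graphs, \eqref{eq:DS} approximates it within a factor $17$, so only the value of $c$ can be improved there. Our second result answers the first part of Question~\ref{qu:main} for graphs of bounded degree.

\begin{thm}\label{thm:degree}
There is a constant $c>0$ such that the following holds for every sufficiently large $\Delta$. Among $n$-vertex graphs $G$ of maximum degree at most $\Delta$, it is NP-hard to distinguish those with $r(G)=n$ from those with $r(G)>2^{c\Delta}n$.
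\end{thm}

By \eqref{eq:DS}, the algorithm which ignores the edges of $G$ and outputs $2^{16\Delta}n$ achieves the ratio $2^{16\Delta}$. Graham, R\"odl, and Ruci\'nski \cite{GRR} constructed graphs with $r(G)\ge 2^{\Omega(\Delta)}n$, so an exponential error is unavoidable for estimates which use only $n$ and $\Delta$. Theorem~\ref{thm:degree} says that, unless $\mathrm P=\mathrm{NP}$, it remains unavoidable no matter which efficiently computable parameters one uses.

The graphs in our reduction have many isolated vertices, but these are not the source of the difficulty.

\begin{cor}\label{cor:connected}
There is a constant $c>0$ such that, among connected graphs $G$ on $n+1$ vertices, it is NP-hard to distinguish those with $r(G)\le 4n\log n$ from those with $r(G)>n^{1+c}$.
\end{cor}

Section~\ref{sec:main} describes the reduction and derives the three results above from four lemmas, one of which is proved there. Section~\ref{sec:upper} contains the upper bound on Ramsey numbers that we need, and Section~\ref{sec:rich} constructs the two graphs from which the reduction is assembled. Section~\ref{sec:colors} extends the results to any fixed number of colors, and Section~\ref{sec:conclusion} lists some open problems. We write $\ab G$ for the number of vertices of $G$ and $G\sqcup H$ for a disjoint union. All of our reductions are deterministic.

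\section{Proof of Theorems \ref{thm:main} and \ref{thm:degree}}\label{sec:main}
Both theorems are special cases of the following statement, in which $\ab\Phi$ denotes the length of a formula $\Phi$.

\begin{prop}\label{prop:reduction}
There are an integer $\Lambda$ and an algorithm with the following properties. Given a 3SAT formula $\Phi$ and an integer $t\ge1$, the algorithm runs in time polynomial in $\ab\Phi$ and $2^t$, and outputs a graph $G$ with $n\ge 2^{\Lambda t}$ vertices and maximum degree at most $\Lambda t$. If $\Phi$ is satisfiable then $r(G)=n$, and otherwise $r(G)>2^tn$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:degree}]
For Theorem~\ref{thm:main}, take $t=\lceil\log\ab\Phi\rceil$. The running time is then polynomial in $\ab\Phi$, so $n\le 2^{t/c}$ for an absolute constant $c>0$. Hence $2^tn\ge n^{1+c}$, while the maximum degree is at most $\Lambda t\le\log n$. For Theorem~\ref{thm:degree}, let $\Delta\ge\Lambda$ and take $t=\lfloor\Delta/\Lambda\rfloor\ge\Delta/(2\Lambda)$.
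\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connected}]
Let $G$ be the graph used for Theorem~\ref{thm:main}. By lengthening $\Phi$, we may assume that $n^c>4\log n$. Form $G^+$ by adding a vertex adjacent to all of $V(G)$. Wigderson \cite[Proposition 3.1]{Wig} proved that adding one vertex to a graph of degeneracy $d\ge1$ multiplies its Ramsey number by at most $4d$. Therefore $r(G)\le r(G^+)\le 4\log n\cdot r(G)$, which gives the result.
\end{proof}

Apart from isolated vertices, the graph in Proposition~\ref{prop:reduction} consists of a small graph $F$, which encodes $\Phi$, and a much larger bipartite graph $B$. When $\Phi$ is satisfiable, $F$ has low chromatic number, and its presence has a limited effect on the Ramsey number. When $\Phi$ is unsatisfiable, there is a very large coloring which avoids $B$ in red and $F$ in blue. One definition captures what we need from both graphs.

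A map $\varphi$ defined on the vertices of a graph is \emph{$k$-rich} if there are vertex sets $X,Y$ such that every vertex of $X$ is adjacent to every vertex of $Y$, and $\ab{\varphi(X)},\ab{\varphi(Y)}\ge 2k$. For a graph $J$, let $J[K_t]$ be obtained by replacing each vertex with a copy of $K_t$ and each edge with a complete bipartite graph.

\begin{lem}\label{lem:core}
For every positive integer $A$, there are positive integers $a,D$ and a polynomial-time algorithm which turns a 3SAT formula $\Phi$ into a graph $J$ of maximum degree at most $D$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\Phi$ is satisfiable, then $\chi(J)\le a$.
\item If $\Phi$ is unsatisfiable, then for all $t\ge1$, every proper vertex coloring of $J[K_t]$ is $Aat$-rich.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:padding}
There is a positive integer $b$ with the following property. Given positive integers $h$ and $s$, one can construct, in time polynomial in $2^h$ and $s$, a bipartite graph $B$ with maximum degree at most $bh$ and $s\le\ab B\le 2^{bh}s$, such that every map on $V(B)$ whose fibers have size at most $s$ is $h$-rich.
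\end{lem}

The next two lemmas bound the Ramsey number of the union.

\begin{lem}\label{lem:lower}
Let $L,h,s$ be positive integers and let $k=3L8^Lh$. Suppose that every proper vertex coloring of $F$ is $k$-rich, and that every map on $V(B)$ whose fibers have size at most $s$ is $h$-rich. Then $r(F\sqcup B)>2^{Lh}s$.
\end{lem}

For later use, we state the upper bound for the $q$-color Ramsey number $r(G;q)$.

\begin{lem}\label{lem:upper}
For every $q\ge2$ there is a positive integer $C_q$, and for all $q,a,D$ there is an integer $\Lambda_0$, such that the following holds for all integers $t,\Delta\ge1$. Let $J$ have chromatic number at most $a$ and maximum degree at most $D$. Let $B$ be bipartite with maximum degree at most $\Delta$ and $\ab B\ge\max\{2^{\Lambda_0t},(2t\ab J)^2\}$. Then
\[
r(J[K_t]\sqcup B;q)\le 2^{C_q(at+\Delta)}\ab B.
\]
\end{lem}

It is essential that $C_q$ does not depend on $a$ or $D$. In our application $D$ is far larger than $Aa$, so applying \eqref{eq:DS} to $J[K_t]\sqcup B$ would produce no gap.

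\begin{proof}[Proof of Proposition \ref{prop:reduction}]
We first fix the constants. With $b$ from Lemma~\ref{lem:padding} and $C_2$ from Lemma~\ref{lem:upper}, let
\[
C=C_2(1+b)+b,\qquad L=C+1,\qquad A=3L8^L.
\]
Let $a,D$ be given by Lemma~\ref{lem:core} for this $A$, let $\Lambda_0$ be given by Lemma~\ref{lem:upper} for these $a,D$, and set $\Lambda=\max\{\Lambda_0,D+1,ab\}$.

Given $\Phi$ and $t$, construct $J$ by Lemma~\ref{lem:core}, and let
\[
F=J[K_t],\qquad h=at,\qquad s=\max\{2^{\Lambda t},(2t\ab J)^2\},\qquad n=2^{Ch}s.
\]
Construct $B$ by Lemma~\ref{lem:padding} with parameters $h$ and $s$. Since $\ab F+\ab B\le s+2^{bh}s\le n$, we can add isolated vertices to $F\sqcup B$ to obtain a graph $G$ with exactly $n$ vertices. Its maximum degree is at most $\max\{(D+1)t,bh\}\le\Lambda t$, and the construction takes time polynomial in $\ab\Phi$ and $2^t$.

If $\Phi$ is satisfiable, then Lemma~\ref{lem:upper} gives
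\[
r(F\sqcup B)\le 2^{C_2(h+bh)}\cdot2^{bh}s=n.
\]
As in \cite[Lemma 2.1]{Wig}, the unused vertices of $K_n$ extend any monochromatic copy of $F\sqcup B$ to a copy of $G$, so $r(G)=n$. If $\Phi$ is unsatisfiable, then every proper coloring of $F$ is $Ah$-rich, and Lemma~\ref{lem:lower} gives $r(G)>2^{Lh}s=2^hn\ge2^tn$.
\end{proof}

We finish this section with the lower bound. The coloring is a blow-up of a random one, as in the work of Graham, R\"odl, and Ruci\'nski \cite{GRR}, except that we make red very rare.

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $m=2^{Lh}$ and $p=8^{-L}$, so that $pk=3Lh$. Color each edge of $K_m$ red with probability $p$ and blue otherwise, independently. The expected number of red copies of $K_{h,h}$ plus blue copies of $K_{k,k}$ is at most
\[
m^{2h}p^{h^2}+m^{2k}e^{-pk^2}=2^{-Lh^2}+(4/e^3)^{Lhk}<1,
\]
so we may fix a coloring with neither. Now split $ms$ vertices into parts $S_1,\dots,S_m$ of size $s$. Edges within a part are red, and edges between $S_i$ and $S_j$ receive the color of $ij$. Let $\varphi(v)$ be the index of the part containing $v$.

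On a red copy of $B$, the map $\varphi$ has fibers of size at most $s$, so it is $h$-rich. If $X,Y$ witness this, we can pick disjoint $h$-element subsets of $\varphi(X)$ and $\varphi(Y)$. They span a red $K_{h,h}$ in $K_m$, which is impossible. On a blue copy of $F$, the map $\varphi$ is a proper coloring, so it is $k$-rich, and we similarly find a blue $K_{k,k}$ in $K_m$. Thus neither color contains $F\sqcup B$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
To prove Lemma~\ref{lem:upper}, we look for one color which is dense on a large set and also has many cliques. The first property yields $B$, by the following theorem of Fox and Sudakov.

\begin{lem}[{\cite[Theorem 1.1]{FS}}]\label{lem:FS}
Let $B$ be a bipartite graph with maximum degree at most $\Delta$, where $\Delta\ge1$, and let $0<\varepsilon\le1$. Every graph with $N\ge32\Delta\varepsilon^{-\Delta}\ab B$ vertices and at least $\varepsilon\binom N2$ edges contains $B$.
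\end{lem}

We find a suitable color by a counting version of the Erd\H os--Szekeres argument \cite{ES}. An \emph{ordered $k$-clique} is a sequence of $k$ distinct, pairwise adjacent vertices.

\begin{lem}\label{lem:color}
Let $q,k,M\ge2$ and $N\ge(4q)^{qk}M$. In every $q$-coloring of $E(K_N)$, there is a color which has edge density at least $1/q$ on some set of at least $M$ vertices, and which contains at least $(4q)^{-2q^2k^2}N^k$ ordered $k$-cliques.
\end{lem}
\begin{proof}
For each set $U$ of at least two vertices, fix a color $c(U)$ of density at least $1/q$ on $U$. Its average degree in $U$ is at least $\ab U/(2q)$. Hence at least $\ab U/(4q)$ vertices of $U$ have at least $\ab U/(4q)$ neighbors in $U$ in color $c(U)$; call these vertices \emph{good} for $U$.

Let $\ell=qk$ and $U_1=V(K_N)$. For $i=1,\dots,\ell$, choose a vertex $v_i$ which is good for $U_i$, and let $U_{i+1}$ be its neighborhood in $U_i$ in color $c(U_i)$. For $i\le\ell$ we have $\ab{U_i}\ge(4q)^{1-i}N\ge M$, and there are at least $(4q)^{-\ell}N$ choices for $v_i$. So this process can produce at least $(4q)^{-\ell^2}N^\ell$ different sequences.

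For each sequence, there are a color $c$ and a $k$-element set $I\subseteq[\ell]$ such that $c(U_i)=c$ for all $i\in I$. Then $c$ has the required density property, and $(v_i)_{i\in I}$ is an ordered clique of color $c$. There are at most $q2^\ell\le(4q)^{\ell^2}$ pairs $(c,I)$, so one pair serves for at least $(4q)^{-2\ell^2}N^\ell$ sequences. At most $N^{\ell-k}$ of these give the same ordered clique, and the lemma follows.
\end{proof}

It remains to embed $J[K_t]$ using cliques whose order is proportional to $\chi(J)t$, which may be much smaller than the maximum degree of $J[K_t]$. We use iterated dependent random choice, in the spirit of \cite{AKS,CFShyp}, but we apply it to an auxiliary graph whose vertices are $2t$-tuples. In this way, the number of iterations does not depend on $t$.

\begin{lem}\label{lem:embed}
For all positive integers $a,D$, there is an $\varepsilon>0$ such that the following holds for all $t\ge1$. Let $J$ have chromatic number at most $a$ and maximum degree at most $D$. If a graph $R$ has $N\ge\max\{2^{1/\varepsilon},(2t\ab J)^2\}$ vertices and at least $N^{2t(a-\varepsilon)}$ ordered $2at$-cliques, then $R$ contains $J[K_t]$.
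\end{lem}
\begin{proof}
Let $g=10(D+1)$, let $\varepsilon_i=(2g)^{-i}/10$, and take $\varepsilon=\varepsilon_a$. Let $\Omega=V(R)^{2t}$ and $W=\ab\Omega=N^{2t}$, and note that $W^\varepsilon\ge4$. Define a graph $R^*$ on $\Omega$ by joining two tuples if their concatenation is an ordered $4t$-clique of $R$. Let $U_a\subseteq\Omega$ be the set of ordered $2t$-cliques of $R$. We claim that there are sets $U_1\subseteq\dots\subseteq U_a$ such that, in $R^*$,
\begin{enumerate}[label=(\roman*)]
\item $U_i$ contains at least $W^{i-\varepsilon_i}$ ordered $i$-cliques, for $1\le i\le a$, and
\item any $D$ elements of $U_{i-1}$, not necessarily distinct, have at least $W^{0.9}$ common neighbors in $U_i$, for $2\le i\le a$.
\end{enumerate}

Property (i) holds for $U_a$ by assumption. Suppose that $U_i$ has been found, where $i\ge2$. Pick $w_1,\dots,w_g\in\Omega$ uniformly and independently. If they all lie in $U_i$, let $U$ be their common neighborhood in $U_i$, and otherwise let $U=\varnothing$. For a nonempty sequence $Q$ of elements of $U_i$, let $d(Q)$ be the number of its common neighbors in $U_i$. Then $Q$ lies in $U$ with probability $(d(Q)/W)^g$.

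Let $Z$ count the ordered $(i-1)$-cliques in $U$. There are at most $W^{i-1}$ ordered $(i-1)$-cliques $Q$ in $U_i$, and their values $d(Q)$ sum to at least $W^{i-\varepsilon_i}$. By convexity, $\E Z\ge W^{i-1-g\varepsilon_i}$. Let $\mathcal E$ be the event that every sequence $Q$ of $D$ elements of $U$ has $d(Q)\ge W^{0.9}$. It fails with probability at most $W^DW^{-g/10}=W^{-1}$. As $Z\le W^{i-1}$, we get
\[
\E[Z\mathbf 1_{\mathcal E}]\ge W^{i-1}\left(W^{-g\varepsilon_i}-W^{-1}\right)\ge\tfrac12W^{i-1-g\varepsilon_i}\ge W^{i-1-2g\varepsilon_i}=W^{i-1-\varepsilon_{i-1}},
\]
using $\varepsilon\le g\varepsilon_i\le\frac12$ and $W^\varepsilon\ge4$. So some outcome of $U$ is a valid choice of $U_{i-1}$, which proves the claim.

Properly color $J$ with the colors $1,\dots,a$, and list its vertices in increasing order of color. To each vertex $v$ in turn we assign a tuple $\psi(v)\in U_i$, where $i$ is the color of $v$. The earlier neighbors of $v$ have been mapped into $U_{i-1}$, so by (ii), at least $W^{0.9}$ tuples in $U_i$ are adjacent to all of their images. If $v$ has no earlier neighbor, this is true because $\ab{U_i}\ge\ab{U_1}\ge W^{0.9}$.

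Let $S\subseteq V(R)$ consist of all entries of the tuples assigned so far, so that $\ab S\le2t\ab J\le\sqrt N$. The number of tuples with at least $t$ entries in $S$ is at most
\[
\binom{2t}t\ab S^tN^t\le4^tN^{1.5t}<N^{1.8t}=W^{0.9},
\]
since $N\ge2^{10}$. We can therefore choose $\psi(v)\in U_i$ which is adjacent to the images of all earlier neighbors of $v$ and has more than $t$ entries outside $S$. Let $T_v$ be a set of $t$ such entries. The sets $T_v$ are pairwise disjoint cliques of $R$, and $T_u$ is completely joined to $T_v$ whenever $uv\in E(J)$. They form a copy of $J[K_t]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Take $\varepsilon$ from Lemma~\ref{lem:embed}, and let $\Lambda_0=\lceil4q^2a^2\log(4q)/\varepsilon\rceil$. Set
\[
k=2at,\qquad M=64\Delta(2q)^\Delta\ab B,\qquad N=(4q)^{qk}M.
\]
Then $N\le2^{C_q(at+\Delta)}\ab B$ for an integer $C_q$ depending only on $q$. Given a $q$-coloring of $E(K_N)$, let $R$ be the color class provided by Lemma~\ref{lem:color}, and let $U$ be a set of at least $M$ vertices on which $R$ has density at least $1/q$.

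Since $N\ge\ab B\ge2^{\Lambda_0t}$, we have $N^{2t\varepsilon}\ge(4q)^{8q^2a^2t^2}=(4q)^{2q^2k^2}$. So $R$ has at least $N^{2t(a-\varepsilon)}$ ordered $2at$-cliques. Also $N\ge\ab B\ge\max\{2^{1/\varepsilon},(2t\ab J)^2\}$, and Lemma~\ref{lem:embed} gives a copy $F$ of $J[K_t]$ in $R$.

Let $U'=U\setminus V(F)$. As $\ab F\le\ab B\le\ab U/(128q)$, we have $\ab{U'}\ge M/2=32\Delta(2q)^\Delta\ab B$, and the number of edges of $R$ in $U'$ is at least
\[
\frac1q\binom{\ab U}2-\ab F\ab U\ge\frac1{2q}\binom{\ab{U'}}2.
\]
By Lemma~\ref{lem:FS}, $R$ contains a copy of $B$ inside $U'$, and this copy is disjoint from $F$.
\end{proof}

\section{Rich maps}\label{sec:rich}
We now prove Lemmas~\ref{lem:core} and \ref{lem:padding}. Both proofs use expanders. By a $d$-regular multigraph on a set $V$, we mean one whose adjacency matrix is a symmetric nonnegative integer matrix with all row sums $d$; loops are allowed. Let $P$ be this matrix divided by $d$, and let $P_0$ be the matrix with all entries $1/\ab V$. The multigraph is a \emph{$\lambda$-expander} if $P-P_0$ has operator norm at most $\lambda$. We normalize inner products by $\langle f,g\rangle=\E_{v\in V}f(v)g(v)$. If $X,Y\subseteq V$ have densities $\alpha,\beta$, then a $\lambda$-expander satisfies
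\begin{equation}\label{eq:mixing}
\ab{\langle\mathbf 1_X,P\mathbf 1_Y\rangle-\alpha\beta}\le\lambda\sqrt{\alpha\beta}\qquad\text{and}\qquad\|P\mathbf 1_X\|^2\le\alpha(\alpha+\lambda^2).
\end{equation}

Regular multigraphs with constant degree and constant spectral gap can be constructed in polynomial time on any number of vertices (see e.g.\ \cite[Section 2]{Dinur}). Adding loops to make the degree a power of two, and then taking powers, gives the following form of this fact.

\begin{lem}\label{lem:expander}
There is a positive integer $\kappa$ such that for all positive integers $m,i$, a $2^{-i}$-expander of degree $2^{\kappa i}$ on $m$ vertices can be constructed in time polynomial in $m$ and $2^i$.
\end{lem}

Our source of hardness is the following consequence of the PCP theorem, due to Feige, Halld\'orsson, Kortsarz, and Srinivasan.

\begin{lem}[{\cite{FHKS}}]\label{lem:pcp}
There are $\delta\in(0,1)$ and a polynomial-time algorithm which turns a 3SAT formula $\Phi$ into a $5$-regular graph $\Gamma_0$ with the following properties. If $\Phi$ is satisfiable, then $\Gamma_0$ is $3$-colorable. Otherwise, every assignment of three colors to $V(\Gamma_0)$ makes at least a $\delta$-fraction of the edges monochromatic.
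\end{lem}

The first two steps of the next proof amplify this gap in a standard way, using the derandomized product of Alon, Feige, Wigderson, and Zuckerman \cite{AFWZ}. The third step converts the absence of large independent sets into richness.

\begin{proof}[Proof of Lemma \ref{lem:core}]
First, let $\Gamma_1$ be the graph on $V(\Gamma_0)\times\mathbb Z_3$ in which $(v,i)$ is adjacent to $(v,j)$ for $j\ne i$, and to $(u,i)$ for $uv\in E(\Gamma_0)$. It is $7$-regular. A proper coloring $\psi:V(\Gamma_0)\to\mathbb Z_3$ gives the proper coloring $(v,i)\mapsto\psi(v)+i$ of $\Gamma_1$. Conversely, an independent set of size $(1-x)\ab{\Gamma_0}$ in $\Gamma_1$ properly $3$-colors all but $x\ab{\Gamma_0}$ vertices of $\Gamma_0$, and any extension makes at most a $2x$-fraction of the edges monochromatic. So if $\Phi$ is unsatisfiable, every independent set of $\Gamma_1$ has density at most $\frac13-\frac\delta6$.

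Second, choose an integer $\ell\ge2$ so large that, with $a=2\cdot3^\ell$ and $\sigma=1/(8Aa)$,
\[
\left(\frac13-\frac\delta{12}\right)^{\ell-1}\le\sigma.
\]
Take a $\frac\delta{12}$-expander of constant degree $d$ on $V(\Gamma_1)$. The vertices of $\Gamma_2$ are the $\ab{\Gamma_1}d^{\ell-1}$ walks $(x_1,\dots,x_\ell)$ in this expander, where walks along different parallel edges count as different. Two walks $(x_i)$ and $(y_i)$ are adjacent if $x_iy_i\in E(\Gamma_1)$ for some $i$. Then $\Gamma_2$ has maximum degree at most $7\ell d^{\ell-1}$. If $\Phi$ is satisfiable, coloring each coordinate shows that $\chi(\Gamma_2)\le3^\ell$.

Suppose that $\Phi$ is unsatisfiable, and let $I$ be independent in $\Gamma_2$. The $i$th coordinates of the walks in $I$ form an independent set $I_i$ of $\Gamma_1$. Let $\Pi_i$ denote multiplication by $\mathbf 1_{I_i}$. We have
\[
\|\Pi_iP\Pi_{i+1}\|\le\|\Pi_iP_0\Pi_{i+1}\|+\|P-P_0\|\le\left(\frac13-\frac\delta6\right)+\frac\delta{12}=\frac13-\frac\delta{12}.
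\]
Hence the density of $I$ is at most $\langle\mathbf 1,\Pi_1P\Pi_2\cdots P\Pi_\ell\mathbf 1\rangle\le(\frac13-\frac\delta{12})^{\ell-1}\le\sigma$.

Third, take a $\sqrt\sigma$-expander $H$ of constant degree $d'$ on $V(\Gamma_2)$, with normalized matrix $P_H$. Let $J$ consist of two disjoint copies of $\Gamma_2$, where $u$ in the first copy is joined to $v$ in the second whenever $u$ and $v$ have a common neighbor in $H$. The maximum degree of $J$ is at most $D=7\ell d^{\ell-1}+(d')^2$. If $\Phi$ is satisfiable, using disjoint sets of colors on the two copies gives $\chi(J)\le a$, which proves (a).

For (b), let $\Phi$ be unsatisfiable and let $\varphi$ be a proper coloring of $J[K_t]$. For $x\in V(\Gamma_2)$ and $i\in\{1,2\}$, let $X_i(x)$ be the union of the cliques which replace the $H$-neighbors of $x$ in the $i$th copy. Then $X_1(x)$ is completely joined to $X_2(x)$. Sample a vertex of $X_i(x)$ by following a random edge of $H$ from $x$ and then picking a random vertex of the resulting clique. Let $\pi_i(x)$ be the probability that two independent samples have the same color. By the Cauchy--Schwarz inequality, $\ab{\varphi(X_i(x))}\ge1/\pi_i(x)$.

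Fix $i$. For each color $y$, let $S_y$ be the set of vertices of $\Gamma_2$ whose clique in the $i$th copy uses $y$, and let $\alpha_y$ be its density. Each $S_y$ is independent, so $\alpha_y\le\sigma$. Every clique uses exactly $t$ colors, once each, so $\sum_y\alpha_y=t$, and a sample has color $y$ with probability $(P_H\mathbf 1_{S_y})(x)/t$. By \eqref{eq:mixing},
\[
\E_x\pi_i(x)=\frac1{t^2}\sum_y\|P_H\mathbf 1_{S_y}\|^2\le\frac1{t^2}\sum_y\alpha_y\cdot2\sigma=\frac{2\sigma}t.
\]
So some $x$ has $\pi_1(x)+\pi_2(x)\le4\sigma/t=1/(2Aat)$. For this $x$, both $X_1(x)$ and $X_2(x)$ receive at least $2Aat$ colors, and $\varphi$ is $Aat$-rich.
\end{proof}

Graphs like the one in Lemma~\ref{lem:padding} are usually obtained at random, as in \cite{GRR}. To keep the reduction deterministic, we use a short list of maps which shrink their domain by a factor $M$, but which cannot all shrink the same small set by much. We build them by placing a small gadget at each vertex of an expander, a device familiar from expander codes \cite{SS} and unique-neighbor expanders \cite{AC}.

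\begin{lem}\label{lem:compress}
There is a positive integer $j$ with the following property. Let $M\ge2$ and $n\ge M^j$ be powers of two. In time polynomial in $n$ and $2^{M^j}$, one can construct a list $\mathcal F$ of at most $j$ maps $[n]\to[n/M]$, each exactly $M$-to-one, such that
\[
\sum_{f\in\mathcal F}\ab{f(S)}\ge\frac{\ab S}8\qquad\text{for all }S\subseteq[n]\text{ with }\ab S\le n/M^j.
\]
\end{lem}
\begin{proof}
With $\kappa$ from Lemma~\ref{lem:expander}, let $j=24\kappa$, $\lambda=(32M)^{-2}$, $d=\lambda^{-\kappa}$, and $z_0=4\lambda d$. Then $d$ is a power of two, $M\le d$, $d^2\le M^j$, and $4\le z_0\le d/2$.

We start with the gadget. Let $g:[d]\to[d/M]$ be a uniformly random $M$-to-one map, and let $Z\subseteq[d]$ have size $z$, where $1\le z\le z_0$. Reveal the values of $g$ on $Z$ one at a time. Each repeats an earlier value with conditional probability at most $zM/(d-z)\le8\lambda M$. Therefore
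\[
\Pr\left(\ab{g(Z)}<z/2\right)\le2^z(8\lambda M)^{z/2}=(32\lambda M)^{z/2}=\lambda^{z/4}.
\]
For $8\kappa$ independent maps, the probability that this event occurs for all of them is at most $\lambda^{2\kappa z}=d^{-2z}$. Since $\sum_{z\ge1}d^zd^{-2z}<1$, there is a list $\mathcal G$ of $8\kappa$ such maps with $\sum_{g\in\mathcal G}\ab{g(Z)}\ge\ab Z/2$ whenever $\ab Z\le z_0$. Exhaustive search finds one in time $2^{O(d^2)}$.

Next take a $\lambda$-expander of degree $d$ on $n/d$ vertices, and view its adjacency matrix as that of a directed multigraph. All in-degrees and out-degrees equal $d$, and we identify the set of arcs with $[n]$. Number the arcs leaving each vertex by $[d]$. For $g\in\mathcal G$, let $f_g^+$ send the $i$th arc leaving $u$ to the pair $(u,g(i))$. Define $f_g^-$ in the same way using entering arcs. These $16\kappa\le j$ maps are $M$-to-one onto a set of size $n/M$, and they form $\mathcal F$.

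Let $\ab S\le n/M^j\le n/d^2$. Let $T^+$ be the set of vertices which are the tail of more than $z_0$ arcs of $S$, and define $T^-$ likewise for heads. Both sets have size at most $\ab S/z_0$. By \eqref{eq:mixing}, the number of arcs from $T^+$ to $T^-$ is at most
\[
\frac{d^2}n\left(\frac{\ab S}{z_0}\right)^2+\lambda d\frac{\ab S}{z_0}\le\frac{\ab S}{16}+\frac{\ab S}4\le\frac{\ab S}2.
\]
By symmetry, we may thus assume that at least $\ab S/4$ arcs of $S$ have their tail outside $T^+$. Applying the property of $\mathcal G$ at each such tail and summing, we get $\sum_{g\in\mathcal G}\ab{f_g^+(S)}\ge\ab S/8$.
\end{proof}

We would like to take $M$ of order $h$, but then the search for the gadget would be too slow. Instead, we compose $j$ lists with $M$ of order $h^{1/j}$.

\begin{proof}[Proof of Lemma \ref{lem:padding}]
Let $j$ be as in Lemma~\ref{lem:compress}, and let $\eta=(8j)^{-j}$. Let $M$ be the least power of two for which $m=M^j$ is at least $4h/\eta$. Then $M\ge2$ and $m=O(h)$. Let $n$ be the least power of two which is at least $m^2s$.

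Apply Lemma~\ref{lem:compress} to each of the domains $[n],[n/M],\dots,[n/M^{j-1}]$. Each has size at least $ms$, so the lemma covers all of its subsets of size at most $s$. Composing one map from each list in every possible way, we obtain $m$-to-one maps $f_1,\dots,f_w:[n]\to[n/m]$, where $w\le j^j$, such that
\[
\sum_{i=1}^w\ab{f_i(S)}\ge8^{-j}\ab S\qquad\text{whenever }\ab S\le s.
\]
Call the sets $f_i^{-1}(y)$, indexed by the pairs $(i,y)$, \emph{blocks}. There are $wn/m$ blocks, each has size $m$, and each element of $[n]$ lies in $w$ of them.

Let $\varphi$ be a map on $[n]$ whose fibers have size at most $s$. Counting the pairs of a block and a fiber which intersect, we find that
\[
\sum_{\text{blocks }X}\ab{\varphi(X)}=\sum_{\text{fibers }S}\ \sum_{i=1}^w\ab{f_i(S)}\ge8^{-j}n.
\]
So the average of $\ab{\varphi(X)}$ over all blocks is at least $\eta m$. Since $\ab{\varphi(X)}\le m$, at least an $\frac\eta2$-fraction of the blocks satisfy $\ab{\varphi(X)}\ge\eta m/2\ge2h$.

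Finally, take an $\frac\eta4$-expander of constant degree $d$ on the set of blocks. The two sides of $B$ are copies of $[n]$. Whenever blocks $X$ and $Y$ are adjacent in the expander, we completely join $X$ on the first side to $Y$ on the second. Given a map on $V(B)$ with fibers of size at most $s$, apply the previous paragraph to each side. We obtain two sets of blocks of density at least $\eta/2$, and by \eqref{eq:mixing} some block in the first is adjacent to some block in the second. These two blocks show that the map is $h$-rich.

The maximum degree of $B$ is at most $wdm=O(h)$, and $s\le\ab B=2n\le4m^2s\le2^{O(h)}s$. The construction takes time polynomial in $n$ and $2^m$, and hence in $s$ and $2^h$.
\end{proof}

\section{More colors}\label{sec:colors}
The reduction works for any fixed number of colors. In fact, we can use $q$ colors in the satisfiable case and only two in the unsatisfiable case.

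\begin{thm}\label{thm:colors}
For every $q\ge2$, there is a constant $c_q>0$ such that it is NP-hard to distinguish $n$-vertex graphs $G$ with $r(G;q)=n$ from those with $r(G)>n^{1+c_q}$. Moreover, if $\Delta$ is sufficiently large in terms of $q$, then among $n$-vertex graphs of maximum degree at most $\Delta$, it is NP-hard to distinguish those with $r(G;q)=n$ from those with $r(G)>2^{c_q\Delta}n$.
\end{thm}
\begin{proof}
In the proof of Proposition~\ref{prop:reduction}, replace $C_2$ by $C_q$, and take $\Lambda_0$ from the $q$-color case of Lemma~\ref{lem:upper}. If $\Phi$ is satisfiable, that lemma now gives $r(F\sqcup B;q)\le n$, so $r(G;q)=n$. The unsatisfiable case is unchanged. We then choose $t$ as in the proof of Theorems~\ref{thm:main} and \ref{thm:degree}.
\end{proof}

We have $r(G;q)\ge r(G)$, while Dragani\'c and Sudakov \cite[Theorem 1.2]{DS} proved that $r(G;q)\le q^{8q\Delta}n$. So unless $\mathrm P=\mathrm{NP}$, the best polynomial-time approximation ratio for $r(G;q)$ on graphs of maximum degree $\Delta$ is $2^{\Theta_q(\Delta)}$.

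\section{Concluding remarks}\label{sec:conclusion}
The constant $c$ produced by our proof is very small, and we have not tried to optimize it. A more basic restriction is that our graphs have maximum degree at most $\log n$, so their Ramsey numbers are polynomial in $n$. Denser graphs leave room for much larger gaps, and we expect these to occur.

\begin{conj}
For some $c>0$, it is NP-hard to approximate the Ramsey number of an $n$-vertex graph within a factor $2^{n^c}$.
\end{conj}

Our method cannot prove this, because it needs $\ab B$ to be exponential in the maximum degree of $F$.

It would also be interesting to understand bipartite graphs. For these, $\log r(G)$ can be approximated within a constant factor \cite{FS}. Our reduction stores the formula in the chromatic number of $F$, so it says nothing about them.

\begin{qu}
Can $\log r(G)$ be approximated in polynomial time within a factor $1+\varepsilon$, for every fixed $\varepsilon>0$, when $G$ is bipartite?
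\end{qu}

Finally, the statement $r(G)=\ab G$ asserts that for every coloring of $K_{\ab G}$ there exists a monochromatic embedding of $G$. The promise problem in Theorem~\ref{thm:main} therefore lies in $\Pi_2^p$. We do not know whether it is complete for this class.

\end{document}
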